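# Closing Roads Is Enough: A Stackelberg Strategy for Flow over Time That Only Removes Edges

Claude

*Autonomous unpublished manuscript*

**Abstract**

Selfish users who send flow through a network of queues may finish later than a coordinated flow would. The known Stackelberg strategies that bound this loss by a constant meter the traffic: they lower edge capacities or the inflow rate to computed values. We show that metering is unnecessary. Every single-source, single-sink network has a subnetwork, computable in polynomial time, whose equilibrium finishes within 2.43 times the optimum of the original network. Hence Braess's paradox accounts for the entire price of anarchy, up to a constant factor. With a larger constant, a single subnetwork serves all time-varying inflows of a given total amount. We also show that closing edges cannot guarantee less than $e/(e-1)$, that the best subnetwork is NP-hard to approximate within any factor below $4/3$, and that with many sources even metering gives no constant bound.

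# 1 Introduction

In a routing game, each player picks a path through a shared network, and its cost depends on the paths of the others. The *price of anarchy* compares the resulting equilibrium with the best centrally planned routing. A network manager who cannot assign routes may still be able to change the network, and we would like to know how much power the manager needs to keep the price of anarchy small.

We study this question for flows over time with deterministic queues [11, 16]. Each edge has a delay and a capacity. Flow that arrives faster than the capacity waits in a first-in, first-out (FIFO) queue. Players are infinitesimal, and each wants to reach the sink as early as possible. Following [1], we call this a *temporal routing game*. The main objective is the *completion time*, when the last of $M$ units of flow arrives. A second is the *total delay*, the sum of the players' arrival times.

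Bhaskar, Fleischer and Anshelevich [1] cast the manager as a Stackelberg leader who moves before the players. Their leader lowers the capacity of every edge to the rate at which an optimal flow uses it. This enforces a ratio of $e/(e-1)$ for the completion time. Correa, Cristi and Oosterwijk [5] obtain the same ratio by lowering only the rate at which flow enters the network. Both leaders must be able to hold traffic to a prescribed rate.

We consider a leader who can only *close* edges. Every open edge keeps its full capacity, and flow enters as fast as it likes. This is the classical network design problem suggested by Braess's paradox [2]. For static flows, such a leader can achieve little. In Pigou's two-edge example the price of anarchy is unbounded and no closure helps [15]. Moreover, for general latency functions it is NP-hard to approximate the best subnetwork of an $n$-vertex network within any factor below $n/2$ [14].

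**Our Contribution.** We show that for flows over time, closures are almost as effective as metering.

- In every temporal routing game, the leader can find in polynomial time a set of edges whose closure brings the equilibrium completion time within a factor 2.43 of the optimum of the *original* network (Theorem 8). The same closure brings the total delay within a factor 4.86 (Theorem 10).

- Consequently, on every instance the price of anarchy is at most 2.43 times the *Braess ratio*, the factor by which closures can improve the equilibrium. The network design problem has a 2.43-approximation algorithm (Corollary 9).

- There is a closure, depending only on the network and on $M$, that works for every time-varying inflow. It enforces a ratio of 4.6 for the completion time and 5.8 for every $\ell_p$ norm of the arrival times (Theorem 11).

These results rest on the following one.

- Call a network *graded* if it has a nested family of cuts, each crossed in one direction only, in the sense of Definition 3. The queues of a graded network obey the same bound as if its inflow were metered (Theorem 5), and every acyclic network contains a graded subnetwork with the same maximum flow value (Lemma 4).

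In §7 we show that the results cannot be improved much. Closures cannot guarantee a ratio below $e/(e-1)\approx 1.58$. It is NP-hard to approximate the best subnetwork within any factor below $4/3$. The assumption of a single source, made here and in [1, 5], is necessary: with $n$ sources and one sink, every reduction of capacities and inflow rates can leave a ratio of $\Omega(\log n/\log\log n)$.

We do not close the gap between 1.58 and 2.43, and we do not determine the price of anarchy of a network in which nothing is closed.

**Related Work.** The queueing model goes back to Vickrey [16]. Koch and Skutella [11] describe its equilibria by static flows, and Cominetti, Correa and Larré [4] prove existence and extend this description to time-varying inflow. For constant inflow, the equilibrium arrival times are unique [13].

The closest work is [1] and [5]. Both bound the growth of the queues by a logarithm that telescopes along paths. That idea is the starting point of §6, and the $e/(e-1)$ bounds of both papers are the special case of Theorem 5 in which all vertices have the same level. Our gradings are built from the *thin flows without resetting* of [11], which were introduced to describe equilibria. We use them to decide which edges to close.

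Correa et al. [5] also show that the ratio $e/(e-1)$ would hold with no intervention if a higher inflow rate never increased the completion time. This monotonicity holds for a subclass of series-parallel networks [3], but it is reported in [6] to have been disproved in general. Our proofs do not use it.

Braess's paradox for flows over time is studied in [3, 12], for the maximum travel time. Dahlmeier et al. [6] study capacity increases that reduce the steady-state travel time. For static bottleneck games, network design is again hard to approximate within a polynomial factor [10]. We know of no earlier constant-factor guarantee for edge removal in temporal routing games on general networks.

# 2 Model, Notation and Definitions

Let $G=(V,E)$ be a directed graph with a source $s$ and a sink $t\ne s$. Edge $e$ has a capacity $c_e>0$ and an edge-delay $d_e\ge0$. Cycles are allowed, provided that each has positive total delay. We ignore vertices that cannot be reached from $s$.

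**Static Flows.** A static flow $f$ is a nonnegative vector on $E$ that is conserved at every vertex other than $s$ and $t$. We write $|f|$ for its value and $d(f):=\sum_e d_ef_e$. It is *feasible* if $f_e\le c_e$ for all $e$. Its *support* is the set of edges with $f_e>0$.

**Flows over Time.** Flow enters at $s$ at rate $u(\theta)$ for $\theta \ge 0$. We write $U(\theta):=\int_0^\theta u$, and the total amount is $M>0$. Unless we say otherwise, the inflow is *constant*: $u(\theta)=c_0$ for $\theta\le M/c_0$, and $u(\theta)=0$ afterwards.

Let $F_e^+(\theta)$ and $F_e^-(\theta)$ be the amounts that have entered and left $e$ by time $\theta$. Flow is conserved at all times at every vertex other than $s$ and $t$. Each edge has a FIFO queue at its tail, which is served at rate $c_e$ whenever it is nonempty. Flow that enters $e$ at time $\theta$ waits for
$$q_e(\theta):=\big(F_e^+(\theta)-F_e^-(\theta+d_e)\big)/c_e$$
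and leaves at time $\theta+q_e(\theta)+d_e$. This exit time is continuous and nondecreasing in $\theta$.

**Optimal Flows over Time.** For a horizon $\tau\ge0$, let
$$\mu(\tau):=\max\{\tau|f|-d(f)\;:\; f\text{ feasible},\ |f|\le c_0\},\tag{1}$$
and let $f^\tau$ be a maximizer. By the theorem of Ford and Fulkerson [8] and its continuous version [7], $\mu(\tau)$ is the largest amount that a flow over time with inflow rate at most $c_0$ can deliver by time $\tau$. This holds even if waiting at vertices is allowed. We also use (1) with $c_0=\infty$.

The function $\mu$ is convex, and $\mu(0)=0$. The optimal completion time $\hat T$ is the solution of $\mu(\hat T)=M$. It is the value of a linear program: minimize $M\alpha+d(g)$ over static flows $g$ of value 1 and numbers $\alpha\ge 1/c_0$ with $g\le\alpha c$. By convexity,
$$\text{no flow over time delivers $m\le M$ units before time } m\hat T/M. \tag{2}$$

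**Equilibrium Flow.** The label $l_v(\theta)$ is the earliest time at which a player who leaves $s$ at time $\theta$ can reach $v$. Thus $l_s(\theta)=\theta$, and for $w\ne s$,
$$l_w(\theta)=\min_{e=(v,w)}\{l_v(\theta)+q_e(l_v(\theta))+d_e\}.$$
An edge that attains the minimum is *active* at $\theta$. The active edges form an acyclic graph. A flow over time is an *equilibrium flow* if almost every player uses only edges that are active at its departure time. For constant inflow an equilibrium exists [4], and all equilibria have the same labels [13]. We write $EQ(G):=l_t(M/c_0)$ for the completion time.

**Closures and the Price of Anarchy.** The leader chooses a subnetwork $H$ of $G$ by deleting edges, and the players then reach an equilibrium in $H$. We always compare this equilibrium with the optimum of $G$. The *time price of anarchy* of the instance is $EQ(G)/\hat T$. Its *Braess ratio* is $EQ(G)/\min_H EQ(H)$. The *network design problem* is to find an $H$ that minimizes $EQ(H)$.

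# 3 The Structure of Equilibria

We first recall the description of equilibria by static flows, and then introduce the networks that our leader constructs.

**Rate Flows.** For an edge $e=(v,w)$, let $x_e(\theta):=F_e^+(l_v(\theta))$ and $z_e(\theta):=q_e(l_v(\theta))$. So $z_e(\theta)$ is the wait on $e$ as seen by the player who departs at time $\theta$, and $z_e(0)=0$.

**Theorem 1** ([11]; [4, §§2–3])**.** *In an equilibrium flow with integrable inflow $u$, the functions $l_v$ and $x_e$ are nondecreasing and locally absolutely continuous. For every edge $e=(v,w)$ and every $\theta$,*
$$x_e(\theta)=F_e^-(l_w(\theta))\qquad\text{and}\qquad z_e(\theta)=\max\{0,\;l_w(\theta)-l_v(\theta)-d_e\}.$$
*For almost every $\theta$, the derivative $x'(\theta)$ is a static flow of value $u(\theta)$ on the active edges, and $x'_e(\theta)=c_el'_w(\theta)$ whenever $z_e(\theta)>0$.*

The flow $x'(\theta)$ is called the *rate flow*. We use Theorem 1 in the following form.

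**Lemma 2.** *For almost every $\theta$, each edge $e=(v,w)$ satisfies one of the following:*

*(a) $x'_e=0$ and $z'_e\le0$; or*

*(b) $0<x'_e\le c_el'_w$, $\;l'_v>0$, and $c_ez'_e=x'_e\,(1-l'_v/l'_w)$.*

*Proof.* Since $F_e^-$ grows at rate at most $c_e$, we have $x'_e\le c_el'_w$ on every edge. Suppose $x'_e>0$. Then either $v=s$ or some edge into $v$ carries rate flow, and in both cases $l'_v>0$.

If $z_e>0$, then $z'_e=l'_w-l'_v$ and $x'_e=c_el'_w$. This gives (a) when $x'_e=0$, and (b) otherwise.

If $z_e=0$, then $z_e$ is at a minimum, so $z'_e=0$. This gives (a) when $x'_e=0$. When $x'_e>0$, the edge is active, so $l_w-l_v-d_e=0$. The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Hence $l'_v=l'_w$, and (b) holds. □

**Graded Networks.** A leader who cannot build a meter must rely on the bottlenecks that the network already has. The next definition says when these can do the same work.

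**Definition 3.** *A* grading *of a network is a static flow $\phi$ of value 1, together with a level $a_v\ge0$ for each vertex, such that every edge $e=(v,w)$ of the network satisfies*

*(i) $a_v\le a_w$, and*

*(ii) $\phi_e\le a_wc_e$, with equality if $a_v<a_w$.*

*A network that has a grading is* graded.

For $a_s<\alpha\le a_t$, the edges entering $\{v:a_v\ge\alpha\}$ form a cut of capacity at most $1/\alpha$, and no edge crosses this cut backward. Every player therefore passes through each of these cuts exactly once.

The next lemma is the construction of a thin flow without resetting [11], with source label 0. We include the proof because we need this exact form.

**Lemma 4.** *Let $D$ be an acyclic network with a feasible static flow of value $F>0$. In polynomial time one can compute a subnetwork $H$ of $D$ and a grading $(\phi,a)$ of $H$ with $a_s=0$ and $a_t\le1/F$.*

*Proof.* We maintain a set $W\ni s$ of vertices that have no level yet, and demands $b_v\ge0$ for $v\in W\setminus\{s\}$. Initially $W$ contains all vertices, $b_t=1$, and the other demands are 0.

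While some demand is positive, let $g$ be a flow in $D[W]$ that meets the demands from $s$ and has minimum congestion $\alpha=\max_e g_e/c_e$. By the max-flow min-cut theorem, there is a nonempty set $X\subseteq W\setminus\{s\}$ whose total demand equals $\alpha$ times the capacity entering $X$ in $D[W]$. Hence $g_e=\alpha c_e$ on the edges of $D[W]$ that enter $X$, and $g_e=0$ on those that leave $X$. We then do the following.

1. Give level $\alpha$ to the vertices of $X$.
2. Set $\phi_e=g_e$ on the edges of $D[W]$ that have an endpoint in $X$.
3. Remove $X$ from $W$. Increase the demand of each remaining $v\ne s$ by the flow that $g$ sends from $v$ directly into $X$.

When all demands are 0, the remaining vertices get level 0 and the remaining edges get $\phi_e=0$. Let $H$ be the support of $\phi$.

The demands ensure that $\phi$ is a static flow of value 1. The restriction of $g$ to $D[W\setminus X]$ meets the new demands, so $\alpha$ does not increase from one round to the next. In the first round $t\in X$ and $\alpha\le1/F$.

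Let $e=(v,w)$ be an edge of $H$. Edges leaving a removed set carry no flow to vertices that remain, so $v$ gets its level no earlier than $w$. This gives (i), and also $\phi_e\le a_wc_e$. If $a_v<a_w$, then $e$ entered $X$ in the round that removed $w$, so $\phi_e=a_wc_e$.

There are at most $|V|$ rounds, and each is a linear program. Take the capacities to be integers. Each round multiplies the common denominator of the demands by at most the capacity of one cut, so all numbers have polynomial size. □

# 4 A Stackelberg Strategy for the Time Price of Anarchy

Our main technical result is the following. It is proved in §6.

**Theorem 5.** *Consider an equilibrium flow in a network with grading $(\phi,a)$, and let $K>1$.*

*(a) If $a_s=0$, then for any inflow and any $\theta\ge0$,*
$$(1-1/K)\,l_t(\theta)\;\le\;\theta+d(\phi)+a_t\,U(\theta)\ln K.$$

*(b) If the inflow is constant and $a_s=1/c_0$, then*
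$$(1-1/K)\,EQ\;\le\; d(\phi)+a_t\,M\ln K.$$

For comparison, suppose that the inflow has been metered to $c_0=|f^{\hat T}|$. Then $\phi=f^{\hat T}/c_0$ and $a\equiv1/c_0$ form a grading, and $d(\phi)+M/c_0=\hat T$. Part (b) with $K=e$ gives the bound $e/(e-1)$ of [1, 5].

Our leader closes edges in two stages. The first stage makes all paths short, and the second makes the network graded.

**Lemma 6.** *Let $\tau>0$ be a horizon with $|f^\tau|>0$. In polynomial time one can compute a subnetwork $H_\tau$ of $G$ and a grading $(\phi,a)$ of $H_\tau$ with*
$$d(\phi)\le\tau,\qquad a_s=0,\qquad a_t\le1/|f^\tau|.$$
*For constant inflow and any $K>1$,*
$$(1-1/K)\,EQ(H_\tau)\;\le\;\tau+\frac{M}{|f^\tau|}\ln K.\tag{3}$$

*Proof.* Let $D$ be the support of $f^\tau$. It contains no cycle and no $s$-$t$ path of delay greater than $\tau$, since reducing the flow along either would increase the objective in (1). Apply Lemma 4 to $D$ with $F=|f^\tau|$. The flow $\phi$ is a convex combination of $s$-$t$ paths of $D$, so $d(\phi)\le\tau$.

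For (3), replace each level $a_v$ by $\max\{a_v,1/c_0\}$. This is again a grading: if the two new levels of an edge differ, then the old ones differed and the level of the head is unchanged. The source now has level $1/c_0$. The sink still has level at most $1/|f^\tau|$, because $|f^\tau|\le c_0$. Theorem 5(b) gives (3). □

It remains to choose the horizon. A small $\tau$ gives short paths, while a large $\tau$ gives a large flow. Let $B:=2.43\,\hat T$. For $0\le\tau\le\hat T$, define $y(\tau)\ge0$ and $h(\tau)$ by
$$\tau=B\big(1-(1+y)e^{-y}\big),\qquad h(\tau):=e^{y(\tau)}/B.\tag{4}$$
Both functions are increasing, and $y(0)=0$.

**Lemma 7.** *Let $N=300$ and $\tau_i=i\hat T/N$. There is an $i\in\{1,\dots,N\}$ with $|f^{\tau_i}|> M\,h(\tau_i)$.*

*Proof.* The flow $f^{\tau_i}$ is a candidate in (1) for the horizon $\tau_{i-1}$. Hence $\mu(\tau_i)-\mu(\tau_{i-1})\le|f^{\tau_i}|\,\hat T/N$, and summing over $i$ gives
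$$M\le\frac{\hat T}{N}\sum_{i=1}^N|f^{\tau_i}|.$$
It therefore suffices to show that $\frac{\hat T}{N}\sum_i h(\tau_i)<1$.

By (4), $d\tau=Bye^{-y}\,dy$, so $h\,d\tau=y\,dy$. Also $y(\hat T)<1.41$, because $2.41\,e^{-1.41}<0.5884<1-1/2.43$. Since $h$ is increasing,
$$\frac{\hat T}{N}\sum_{i=1}^N h(\tau_i)\;\le\;\int_0^{\hat T}h\,d\tau+\frac{\hat T\,h(\hat T)}{N}\;<\;\frac{1.41^2}{2}+\frac{e^{1.41}}{2.43\cdot300}\;<\;0.9997.$$
□

**Theorem 8.** *For every temporal routing game, one can compute in polynomial time a subnetwork $H$ with $EQ(H)\le2.43\,\hat T$.*

*Proof.* The leader computes $\hat T$ and the flows $f^{\tau_1},\dots,f^{\tau_N}$, picks a horizon $\tau=\tau_i$ as in Lemma 7, and closes every edge outside $H_\tau$. The numbers $\hat T\,h(\tau_i)$ are absolute constants. The slack in the proof of Lemma 7 allows us to round them up to fixed rationals, so this takes polynomial time.

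Let $y=y(\tau)$, so that $M/|f^\tau|\le Be^{-y}$. By (3) with $K=e^y$, and then by (4),
$$(1-e^{-y})\,EQ(H_\tau)\;\le\;\tau+Bye^{-y}\;=\;B(1-e^{-y}).$$
Hence $EQ(H_\tau)\le B$. □

With more horizons, the same proof gives any constant above $1/\big(1-(1+\sqrt2)e^{-\sqrt2}\big)\approx2.421$.

No subnetwork has an equilibrium that finishes before $\hat T$. Therefore $\hat T\le\min_H EQ(H)\le2.43\,\hat T$, which gives the following.

**Corollary 9.** *On every instance, the time price of anarchy lies between the Braess ratio and 2.43 times the Braess ratio. The network design problem has a polynomial-time 2.43-approximation algorithm.*

Thus the time price of anarchy is bounded on a class of instances if and only if the Braess ratio is bounded on that class. In particular, it is at most 2.43 on every instance in which no closure helps.

# 5 Total Delay and Time-Varying Inflow

For a flow over time, let $C(m)$ be the time by which $m$ units have reached the sink. The total delay is $\int_0^M C(m)\,dm$.

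**Theorem 10.** *In the subnetwork of Theorem 8, the total delay of the equilibrium flow is at most 4.86 times the minimum total delay in $G$.*

*Proof.* By (2), every flow over time in $G$ has total delay at least $M\hat T/2$. The equilibrium has total delay at most $M\cdot EQ(H)\le2.43\,M\hat T$. □

We now allow any integrable inflow $u$ with bounded support and total amount $M$. The leader does not know $u$, whereas the optimal flow may depend on it. For $1\le p<\infty$ let $\|C\|_p:=\big(\frac1M\int_0^M C(m)^p\,dm\big)^{1/p}$.

**Theorem 11.** *Given $G$ and $M$, one can compute in polynomial time a subnetwork $H$ with the following property. Let $u$ be any inflow of total amount $M$. Let $C$ describe any equilibrium flow in $H$, and $C^*$ any flow over time in $G$, both with inflow $u$. Then*
$$C(M)\le4.6\,C^*(M)\qquad\text{and}\qquad\|C\|_p\le5.8\,\|C^*\|_p\quad\text{for all }p\ge1.$$

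*Proof.* Let $T_0$ be the optimal completion time when $c_0=\infty$. Let $H=H_{T_0}$ be the subnetwork of Lemma 6, also for $c_0=\infty$. Since $M=T_0|f^{T_0}|-d(f^{T_0})$, its grading has $a_t\le T_0/M$.

Let $\theta(m)$ be the first time at which $U=m$. Then $C(m)\le l_t(\theta(m))$, and Theorem 5(a) with $K=5$ gives
$$\tfrac45\,C(m)\;\le\;\theta(m)+T_0+\frac{mT_0}{M}\ln5.$$
Flow cannot arrive before it departs, so $C^*(m)\ge\theta(m)$. By (2), $C^*(m)\ge mT_0/M$. Hence
$$C(m)\;\le\;\tfrac54\big((1+\ln5)\,C^*(m)+T_0\big).$$
The second lower bound on $C^*$ also gives $C^*(M)\ge T_0$ and $\|C^*\|_p\ge T_0(p+1)^{-1/p}\ge T_0/2$. The two ratios are therefore at most $\frac54(2+\ln5)<4.6$ and $\frac54(3+\ln5)<5.8$. □

# 6 The Time Price of Anarchy in Graded Networks

In this section we prove Theorem 5. Fix an equilibrium flow and a grading $(\phi,a)$, and define
$$Q(\theta):=\sum_{e=(v,w)}a_w\,c_e\,z_e(\theta).$$
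This is the queued flow seen by the player who departs at time $\theta$, with each queue weighted by the level of its head.

The unweighted sum used in [1, 5] can grow with the logarithm of the inflow rate, which is why those papers limit that rate. With weights, a wide edge near the source counts for little, and the dependence on the inflow rate cancels. The proof has three steps.

**Step 1:** Bound a player's travel time in terms of $Q$ (Lemma 12).

**Step 2:** Bound the growth of each weighted queue by differences of vertex potentials (Lemma 13).

**Step 3:** Sum over the edges, so that only the potentials of $s$ and $t$ remain, and integrate.

**Lemma 12.** *For every $\theta$, we have $l_t(\theta)\le\theta+d(\phi)+Q(\theta)$.*

*Proof.* Since $\phi$ is a static flow of value 1,
$$l_t-l_s=\sum_{e=(v,w)}\phi_e\,(l_w-l_v)\le\sum_e\phi_e\,(d_e+z_e).$$
Now use $z_e\ge0$ and $\phi_e\le a_wc_e$. □

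Fix a time $\theta$ at which Lemma 2 holds and $u=u(\theta)>0$. Define the potential of vertex $v$ by
$$\psi_v:=a_v\Big(1+\ln\frac{l'_v}{u\,a_v}\Big)$$
if $a_v>0$ and $l'_v>0$, and by $\psi_v:=0$ otherwise.

**Lemma 13.** *Every edge $e=(v,w)$ satisfies*
$$a_wc_ez'_e\;\le\;x'_e\,(\psi_w-\psi_v)+(a_w-a_v)\,(u\phi_e-x'_e).\tag{5}$$

*Proof.* In case (a) of Lemma 2, the left side is at most 0 and the right side is at least 0. If $a_w=0$, then $a_v=0$ and both sides vanish. So assume case (b) and $a_w>0$. Put
$$r:=\frac{l'_v}{l'_w},\qquad p:=\frac{l'_w}{u\,a_w},$$
so that $\psi_w=a_w(1+\ln p)$. If $a_v>0$, the inequality $1+\ln\xi\le\xi$ gives
$$\psi_v=a_v\ln p+a_v\Big(1+\ln\frac{a_wr}{a_v}\Big)\le a_v\ln p+a_wr.$$
The resulting bound on $\psi_v$ also holds when $a_v=0$. Thus
$$\psi_w-\psi_v\ge(a_w-a_v)\ln p+a_w(1-r).$$
Multiply by $x'_e$ and use $c_ez'_e=x'_e(1-r)$ to obtain
$$a_wc_ez'_e\;\le\;x'_e(\psi_w-\psi_v)-(a_w-a_v)\,x'_e\ln p.$$
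If $a_v=a_w$, this is (5). If $a_v<a_w$, then $\phi_e=a_wc_e$. Together with $l'_w\ge x'_e/c_e$, this gives $p\ge x'_e/(u\phi_e)$. Therefore
$$-x'_e\ln p\;\le\; x'_e\Big(\frac1p-1\Big)\;\le\; u\phi_e-x'_e,$$
and (5) follows. □

*Proof of Theorem 5.* Sum (5) over all edges. The rate flow $x'$ has value $u$, so the first terms sum to $u(\psi_t-\psi_s)$. The flows $u\phi$ and $x'$ have the same value, so the second terms sum to $u(a_t-a_s)-u(a_t-a_s)=0$. Hence
$$Q'\le u\,\psi_t-u\,\psi_s.$$
Both $\phi$ and $x'$ send flow into $t$, so $a_t>0$ and $l'_t>0$. Using $1+\ln\xi\le\xi$ once more,
$$u\,\psi_t=u\,a_t\ln K+u\,a_t\Big(1+\ln\frac{l'_t}{K\,u\,a_t}\Big)\le u\,a_t\ln K+\frac{l'_t}{K}.$$

In part (a), $\psi_s=0$, and so
$$Q'\le u\,a_t\ln K+l'_t/K.\tag{6}$$
At almost every time with $u=0$, the rate flow is zero, because it has value 0 and acyclic support. Then $Q'\le0$ by Lemma 2, so (6) holds at these times too. The function $Q$ is locally absolutely continuous, $Q(0)=0$, and $l_t(0)\ge0$. Integrating (6) gives
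$$Q(\theta)\le a_t\,U(\theta)\ln K+l_t(\theta)/K,$$
and part (a) follows from Lemma 12.

In part (b), for $\theta< M/c_0$ we have $u=c_0$, $l'_s=1$ and $a_s=1/c_0$, so $u\,\psi_s=1$. The right side of (6) therefore decreases by 1. Integrating up to $\theta=M/c_0$ gives
$$Q(\theta)\le a_t\,M\ln K+l_t(\theta)/K-\theta,$$
and part (b) follows from Lemma 12. □

# 7 Limits on the Leader

The three results of this section are proved in the appendix. The first shows that the constant in Theorem 8 cannot be lowered below $e/(e-1)$. It uses the known tight example for the metered bound (see [1, 5, 11]); the new point is that no closure improves that example.

**Theorem 14.** *For every $\epsilon>0$ there is an instance in which every subnetwork $H$ has $EQ(H)\ge\big(\frac{e}{e-1}-\epsilon\big)\hat T$.*

The second shows that the network design problem has no polynomial-time approximation scheme unless P = NP. The reduction follows Roughgarden's for static flows [14], with a new analysis of the equilibrium.

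**Theorem 15.** *For every constant $\rho<4/3$, it is NP-hard to find a subnetwork $H$ with $EQ(H)\le\rho\min_{H'}EQ(H')$.*

The third concerns several sources and one sink, as in an evacuation. Each source releases its own amount of flow at its own constant rate, starting at time 0. In an equilibrium, almost every player takes a fastest route from its source. Here we give the leader all the powers of [1, 5]: it may reduce any capacity and any inflow rate.

**Theorem 16.** *There are acyclic instances with $n$ sources and one sink, for arbitrarily large $n$, with the following property. After any reduction of capacities and inflow rates, every equilibrium has completion time $\Omega(\log n/\log\log n)$ times the optimum of the original instance.*

# A An Example

This example shows that the leader may close an edge that the optimal flow uses. Let $c_0=8$ and $M=3$, and take the following network.

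| edge | $(s,v)$ | $(w,t)$ | $(v,w)$ | $(s,w)$ | $(v,t)$ |
|---|---|---|---|---|---|
| capacity | 2 | 2 | 1 | 8 | 8 |
| edge-delay | 0 | 0 | 0 | 1 | 1 |

For $1<\tau<2$, the flow $f^\tau$ sends one unit along each of the three $s$-$t$ paths. So $\mu(\tau)=3\tau-2$ and $\hat T=5/3$. For these horizons, the first stage of Lemma 6 closes nothing.

In the second stage, the first round of Lemma 4 finds $X=\{v,t\}$ with $\alpha=1/4$. It puts flow $1/2$ on each of $(s,v)$, $(v,t)$ and $(w,t)$. The edge $(v,w)$ leaves $X$, so it is closed. The second round meets the demand $1/2$ at $w$ and sets $a_w=1/16$. Two disjoint paths remain, each of capacity 2 and delay 1, and the equilibrium finishes at time $7/4$.

# B Proofs from Section 7

*Proof of Theorem 14.* Let $c_0=1$ and $M=1/e$. Fix an integer $k$, and let $r_j=e^{-j/k}$. The network has a path $s=v_0,v_1,\dots,v_k=t$, which we call the *spine*. The edge $(v_{j-1},v_j)$ has capacity $r_j$ and delay 0. For each $0\le j<k$ there is also an *exit* from $v_j$ to $t$, with capacity $r_j-r_{j+1}$ and delay $1-M/r_j$. Put $\sigma:=k(1-e^{-1/k})$, so that $\sigma<1$ and $\sigma\to1$ as $k\to\infty$.

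The static flow that saturates every edge has value 1 and cost $1-1/e-\sigma M$. By (1), $\hat T\le1-\sigma/e$. It remains to show that $EQ(H)\ge1$ for every subnetwork $H$.

Suppose that $H$ contains the whole spine, and send all flow along it. The player who departs at time $\theta\le M$ reaches $v_j$ at time $\theta/r_j$ and reaches $t$ at time $e\theta$. By the exit at $v_j$ it would arrive at time
$$1-(M-\theta)/r_j\;\ge\;1-e(M-\theta)\;=\;e\theta.$$
So this flow is an equilibrium, and $EQ(H)=1$.

Otherwise all flow reaches $t$ through exits. By time 1 the exits can deliver at most $\sum_j(r_j-r_{j+1})M/r_j=\sigma M<M$. Hence $EQ(H)>1$. □

*Proof of Theorem 15.* We reduce from the following NP-complete problem [9]. Given a directed graph $D$ on $n$ vertices and distinct vertices $s_1,t_1,s_2,t_2$, decide whether $D$ has vertex-disjoint $s_1$-$t_1$ and $s_2$-$t_2$ paths.

Fix $0<\epsilon<1/4$ with $(4-\epsilon)/(3+\epsilon)>\rho$. Let $c_0=2$ and $M=4$. Give each edge of $D$ delay $\epsilon/(2n)$ and capacity $8n/\epsilon$. In an equilibrium at most 4 units enter any edge, so any simple path of $D$ is traversed in time at most $\epsilon$, including waiting. Add a source $s$, a sink $t$, and four edges of capacity 1:

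- $\alpha=(s,s_1)$ and $\delta=(t_2,t)$, with delay 0;
- $\beta=(s,s_2)$ and $\gamma=(t_1,t)$, with delay 1.

Suppose that the disjoint paths exist. Keep only these paths and the four new edges. This leaves two disjoint routes of capacity 1, each with delay between 1 and $1+\epsilon$. In equilibrium, the shorter route is used alone until its queue makes up the difference in delay. After that, each route receives rate 1. The completion time is at most $3+\epsilon$.

Now let $H$ be any subnetwork. We claim that if some $s$-$t$ path of $H$ starts with $\alpha$ and ends with $\delta$, then $EQ(H)\ge4-\epsilon$.

If the equilibrium never uses $\gamma$, then all 4 units pass through $\delta$, and the claim holds. Otherwise let $\theta_1<2$ be the last time with $x_\gamma(\theta_1)=0$. By continuity $\gamma$ is active at $\theta_1$, so
$$l_t(\theta_1)\ge l_{t_1}(\theta_1)+1.$$
Players who depart before $\theta_1$ finish through $\delta$. Such a player uses $\beta$ only if $\theta+1\le l_{t_2}(\theta)\le\theta+z_\alpha(\theta)+\epsilon$. So up to time $\theta_1$, whenever $z_\alpha<1-\epsilon$, all flow enters $\alpha$ and $z_\alpha$ grows at rate 1. Hence $z_\alpha(\theta_1)\ge\min\{\theta_1,1-\epsilon\}$. Every path to $t_1$ starts with $\alpha$ or $\beta$, and therefore
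$$l_t(\theta_1)\;\ge\;\theta_1+\min\{\theta_1,1-\epsilon\}+1.\tag{7}$$

Suppose that $\theta_1<1-\epsilon$. Then a player who departs at time $\theta\le\theta_1$ leaves $\alpha$ at time $2\theta$ and reaches $t_2$ by time $2\theta+\epsilon$. The edge $\delta$ has capacity 1, so
$$l_t(\theta_1)\;\le\;\max_{\theta\le\theta_1}\{l_{t_2}(\theta)+2(\theta_1-\theta)\}\;\le\;2\theta_1+\epsilon.$$
This contradicts (7). So $\theta_1\ge1-\epsilon$, and (7) gives $l_t(\theta_1)\ge\theta_1+2-\epsilon$. The remaining $4-2\theta_1$ units arrive after this time, at rate at most 2. Hence $EQ(H)\ge4-\epsilon$, as claimed.

Finally, suppose that $EQ(H)<4-\epsilon$. Then $H$ must have a path through $\alpha$ and $\gamma$, and a path through $\beta$ and $\delta$. Otherwise, by the claim, either all of its $s$-$t$ paths start with $\beta$ or all of them end with $\gamma$, which would give $EQ(H)\ge5$. Any two such paths are vertex-disjoint inside $D$, since a common vertex would give a path through $\alpha$ and $\delta$.

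So whenever the disjoint paths exist, a $\rho$-approximate subnetwork has $EQ(H)<4-\epsilon$, and a graph search in $H$ finds such a pair. □

*Proof of Theorem 16.* Fix an integer $K\ge2$. Let $r=2K^2$ and $n=2r^K+2$, so that $K=\Omega(\log n/\log\log n)$. The vertices are $v_0,\dots,v_n$ and the sink $t$. For each $1\le j\le n$ the network has:

- a source at $v_j$ that releases $r^{-j}$ units at rate $r^{-j}$;
- a *long* edge $(v_j,v_{j-1})$ with delay 1 and capacity $r^{-j}$;
- a *short* edge $(v_{j-1},t)$ with delay 0 and capacity $r^{-j}$.

If source $j$ uses the path $v_j,v_{j-1},t$, no queue forms and all flow arrives by time 2.

Suppose that, after the leader's reductions, some equilibrium finishes by time $K$. Let $A_j$ be the earliest time at which $t$ can be reached from $v_j$ when starting at time 1. By FIFO, flow that is at $v_j$ at time 1 or later arrives no earlier than $A_j$. By FIFO and the equilibrium condition, flow released by source $j$ before time 1 arrives no later than $A_j$. Source $j$ is still releasing flow just before time 1, so by continuity $A_j\le K$.

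Fix $j\ge2$. Source $j$ must finish by time $K$, so it releases at least $r^{-j}/K$ units before time 1. The short edge out of $v_j$, if there is one, carries at most $Kr^{-j-1}=r^{-j}/(2K)$ units by time $K$. So at least $r^{-j}/(2K)$ of these units take the long edge. They reach $v_{j-1}$ at time 1 or later, and therefore arrive at $t$ during $[A_{j-1},A_j]$.

These units use at most $K$ long edges. So they enter $t$ through short edges out of vertices $v_i$ with $i\ge j-K$, whose total capacity is at most $2r^{K-j-1}$. It follows that
$$A_j-A_{j-1}\;\ge\;\frac{r^{-j}/(2K)}{2r^{K-j-1}}\;=\;\frac{K}{2r^K}.$$
Summing over $j=2,\dots,n$ gives $A_n>K$, a contradiction. Hence every equilibrium takes more than $K/2$ times the optimal completion time. □
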